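# Sampled-data funnel control from noisy output samples: finite input sets and the sharp order of accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanza et al. proved that a zero-order-hold controller can keep the tracking error of an uncertain nonlinear system of relative degree $r$ inside a prescribed funnel. Their controller needs exact samples of the output and its first $r-1$ derivatives, and a continuum of input values. We obtain the funnel guarantee and the safety-filter property for the same system class from noisy, irregular samples of the output alone, using finitely many input values. We also determine the best worst-case accuracy of any zero-order-hold controller, up to factors depending only on $r$. It is $F(\kappa\tau)^r+\kappa^{r-1}\nu$ for one input and $F(\kappa^2\tau)^r+\kappa^{2r-1}\nu$ for several inputs. Here $F$ bounds the drift, $\tau$ is the sampling period, $\nu$ is the noise level, and $\kappa$ is the ratio of the gain bounds. Finally, we find the least number of input values and the infimal input amplitude exactly.

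## 1. Introduction

### 1.1 Setting

As in [1], consider

$$
y^{(r)}=f\big(d,\mathbf T(\chi(y))\big)+g\big(d,\mathbf T(\chi(y))\big)u,\qquad \chi(y)=(y,\dot y,\dots,y^{(r-1)}),\tag{1}
$$

with $y(t),u(t)\in\mathbb R^m$ and a $C^{r-1}$ initial history $y^0$. The class $\mathcal N^{m,r}$ of [1] consists of the systems in which:

- $d$ is measurable and bounded;
- $f$ and $g$ are continuous, and $g$ is pointwise positive definite (not necessarily symmetric);
- the operator $\mathbf T$ is causal, locally Lipschitz and bounded-input bounded-output (BIBO).

We use the standard local existence theory for this class [1, 2]: for a locally bounded input, Carathéodory solutions exist, and a solution on a compact interval can be continued.

The reference is $y_{\rm ref}\in W^{r,\infty}$ and the error is $x=y-y_{\rm ref}$. The funnel radius $\psi$, written $1/\varphi$ in [1], is Lipschitz, with $\psi_-=\inf\psi>0$ and $\psi_+=\sup\psi<\infty$. The goal is

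$$|x(t)|<\psi(t)\qquad\text{for all }t\ge0,$$

with an input that is constant between sampling instants.

While $\chi(y)$ stays in a given bounded set, there are constants $F>0$ and $0<a\le b$ such that

$$
x^{(r)}=p(t)+G(t)u,\qquad |p(t)|\le F,\qquad G(t)\in\mathcal G\quad\text{a.e.},\tag{2}
$$

where

$$\mathcal G=\{G\in\mathbb R^{m\times m}:\ \|G\|\le b,\ \langle z,Gz\rangle\ge a|z|^2\text{ for all }z\}.$$

This follows from causality, the BIBO property and compactness. In the notation of [1], $F=f_{\max}+\|y^{(r)}_{\rm ref}\|_\infty$, $a=g_{\min}$ and $b=g_{\max}$. Put

$$
\kappa=\frac ba,\qquad \theta=\arcsin\frac1\kappa,\qquad 
K=\begin{cases}\kappa,&m=1,\\ \kappa^2,&m\ge2.\end{cases}
$$

### 1.2 Best previously known results

The main theorem of Lanza, Dennstädt, Worthmann, Schmitz, Şen, Trenn and Schaller [1, Theorem 3.1] achieves the goal from exact samples of $\chi(y)$. It has an activation threshold $\ell\in(0,1)$ and an explicit constant $k_0\ge F/\psi_-$. Its nonzero inputs have norm at least $B$, and it requires

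$$
B>\frac{2k_0\psi_+}{a},\qquad 
\tau\le\min\Big\{\frac{\ell^2k_0}{(k_0+bB/\psi_-)^2},\ \frac{1-\ell}{k_0}\Big\}.\tag{3}
$$

In particular, $B>2F/a$ and $\tau<\psi_-/(4\kappa^2F)$. That paper leaves three problems open: removing the derivative measurements, using finitely many input values, and reducing the conservatism.

The closest related results are these.

- Dennstädt [3, §5.1] treats general sampling partitions, still using derivatives.
- Lanza [4] gives a derivative-free sampled-data controller for $r=2$.
- Schaa and Berger [5] give a derivative-free funnel controller for every $r$. It works in continuous time, without noise, for a constant gain matrix and under a stronger BIBO assumption. Their event-triggered controller [6] is for $r=1$.
- Liberzon and Trenn [7] achieve funnel control with two input values for $m=1$ and every $r$, using derivatives.
- In sliding-mode control, Levant [8] and Levant and Livne [9] obtain, by sampled output feedback, an asymptotic accuracy of order $\tau^r$ in the sampling period and of order $\nu$ in the noise. These two exponents are therefore known. To my knowledge, the optimal dependence on the gain uncertainty has not been determined.

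### 1.3 What is new

1. **Output samples and finitely many input values suffice** (Theorem 1 and Corollary 2). This holds for all $r$ and $m$, every system in $\mathcal N^{m,r}$, every funnel, and every initial error inside the funnel. The samples may be noisy and irregular, and the conditions are explicit. This solves the first two open problems.

2. **The sharp order of accuracy** (Theorem 3). For the uncertainty (2), the smallest achievable constant funnel radius is, up to factors depending only on $r$,
$$F(K\tau)^r+K^r\nu/\kappa .$$
Thus the right sampling period is of order $K^{-1}(\psi/F)^{1/r}$, whereas (3) allows at most $\kappa^{-2}\psi/F$. The lower bound covers nonlinear controllers with unlimited memory and unlimited inputs.

3. **Exact input requirements** (Theorem 4). The infimal amplitude is $F/a$. The least number of input values is $N_m(\kappa)$, the least number of open spherical caps of angular radius $\theta$ that cover the unit sphere $\mathbb S\subset\mathbb R^m$.

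Several tools are classical. The variable $s$ below is the sliding variable of [10]; related linear error variables appear in funnel control in [11]. Finite differences replace derivatives as in [8]. Choosing the input by a max–min in a given direction is the extremal aiming of [12]. The random gains in the lower bound are in the spirit of the uncertainty threshold principle [13].

## 2. Geometry of the uncertain gain

Let $\beta=\sqrt{b^2-a^2}$, so that $a=b\sin\theta$ and $\beta=b\cos\theta$. We use two facts.

**(G1)** *If $w\perp u$ and $|w|=|u|$, then $Gu=au+\beta w$ for some $G\in\mathcal G$.*

For $u\ne0$, take $G=aI+\beta(wu^\top-uw^\top)/|u|^2$. Its symmetric part is $aI$ and its norm is $b$.

**(G2)** *If $n,n'\in\mathbb S$ and $\angle(n,n')\le\eta\le\theta$, then for all $G\in\mathcal G$,*
$$\langle n,Gn'\rangle\ge a\cos\eta-\beta\sin\eta=b\sin(\theta-\eta).$$

Indeed, the component of $Gn'$ along $n'$ is at least $a$, so its orthogonal component has norm at most $\beta$.

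**Definition.** A rule $q:\mathbb S\to\mathbb R^m$ has *authority $\mu$ with tolerance $\varepsilon\in(0,\pi/2)$* if

$$
\langle n,Gq(\hat n)\rangle\le-\mu\quad\text{for all }G\in\mathcal G\text{ and all }n,\hat n\in\mathbb S\text{ with }\angle(n,\hat n)\le\varepsilon .
$$

Let $P\subset\mathbb S$ be compact with covering radius at most $\vartheta$, meaning that every unit vector is within angle $\vartheta$ of $P$. The *nearest-point rule of amplitude $U$* sets $q(\hat n)=-Un'$, where $n'$ is a point of $P$ nearest to $\hat n$. If $\vartheta+\varepsilon\le\theta$, then by (G2) it has authority

$$bU\sin(\theta-\vartheta-\varepsilon)\tag{4}$$

with tolerance $\varepsilon$. For $m=1$, the relay $q(\hat n)=-U\hat n$ has authority $aU$ with every tolerance.

## 3. The controller

### 3.1 Construction

**The tube.** Let $\alpha=\|\dot\psi/\psi\|_\infty$ and choose $\lambda>0$. Write $\partial=d/dt$ and set

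$$
\gamma=\lambda+\alpha,\qquad \omega=2\lambda+\alpha,\qquad s_j=(\partial+\gamma)^jx,\qquad s=s_{r-1},\qquad R=\lambda^{r-1}\psi .
$$

The *tube* is defined by

$$|s_j(t)|\le\lambda^j\psi(t),\qquad j=0,\dots,r-1.\tag{5}$$

Expanding $\partial^i=((\partial+\gamma)-\gamma)^i$ shows that, in the tube,

$$|\partial^is_j|\le\omega^i\lambda^j\psi\qquad(i+j\le r-1).\tag{6}$$

In particular $\chi(y)$ is bounded there. Fix $F,a,b$ such that (2) holds as long as the trajectory has stayed in the tube. These constants do not depend on the input or on the parameters chosen below. For an amplitude $U>0$, put

$$\Phi=F+(\omega^r-2\lambda^r)\psi_+,\qquad M=\Phi+bU .$$

**The measurements.** The sampling instants satisfy $0=t_0<t_1<\cdots$, $t_k\to\infty$ and $t_{k+1}-t_k\le\tau$. At time $t_k$ the controller receives a vector $z(t_k)$ with

$$|z(t_k)-x(t_k)|\le\nu .$$

**The estimate.** Choose $h>0$ and put

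$$
\Delta=(r-1)(h+\tau),\qquad \delta=M(\Delta+\tau)+e^{\gamma\Delta}(2/h)^{r-1}\nu .\tag{7}
$$

For $t_k\ge\Delta$, let $\sigma_0=t_k$, and let $\sigma_{i+1}$ be the last sampling instant not exceeding $\sigma_i-h$. Then $\sigma_0,\dots,\sigma_{r-1}$ lie in $[t_k-\Delta,t_k]$ and are at least $h$ apart. Write

$$[w]=\sum_{i=0}^{r-1}\frac{w(\sigma_i)}{\prod_{j\ne i}(\sigma_i-\sigma_j)}$$

for the divided difference at these nodes, and define

$$\hat s_k=\gamma^{r-1}\,\frac{[e^{\gamma t}z(t)]}{[e^{\gamma t}]} .$$

**The control law.** On $[t_k,t_{k+1})$ apply

$$
u=\begin{cases}
q(\hat s_k/|\hat s_k|),&\text{if }t_k\ge\Delta\text{ and }|\hat s_k|\ge R(t_k)-\delta,\\
\text{any vector of norm at most }U,&\text{otherwise.}
\end{cases}\tag{8}
$$

The free input in the second case may come from any learning algorithm. So (8) is a safety filter in the sense of [1, Theorem 5.1].

### 3.2 The guarantee

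**Theorem 1.** *Let (1) belong to $\mathcal N^{m,r}$. Suppose that*

- (A) *$|q|\le U$, and $q$ has authority $\Phi$ with tolerance $\varepsilon$;*
- (B) *$\delta\le\lambda^{r-1}\psi_-\sin\varepsilon$;*
- (C) *$|s_j(0)|<\lambda^j\psi(0)$ for $j\le r-2$, and $|s(0)|+\delta<R(0)$.*

*Then, for all admissible sampling instants, noise and free inputs, every maximal solution of (1), (8) is global and satisfies (5) strictly. In particular, $|x(t)|<\psi(t)$ and $|u(t)|\le U$ for all $t\ge0$.*

**Proof.** By (B), $R(t_k)-\delta>0$, so (8) is well defined. By (C), all inequalities (5) are strict at time $0$. Suppose that one of them first becomes an equality at $t^*>0$. Then (2) and (6) hold on $[0,t^*]$.

*Step 1: equality cannot occur for $j\le r-2$.* For $n\in\mathbb S$, let $w=\langle n,s_j\rangle-\lambda^j\psi$. Since $\dot s_j=s_{j+1}-\gamma s_j$,

$$\dot w\le\lambda^{j+1}\psi-\gamma\langle n,s_j\rangle+\alpha\lambda^j\psi=-\gamma w .$$

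Thus $w(t^*)\le e^{-\gamma t^*}w(0)<0$ for every $n$. It follows that $|s(t^*)|=R(t^*)$.

*Step 2: the dynamics of $s$.* We have

$$\dot s-x^{(r)}=\partial\big((\partial+\gamma)^{r-1}-\partial^{r-1}\big)x=\gamma\sum_{i=0}^{r-2}\partial^{i+1}s_{r-2-i}.$$

By (6) and $\omega-\lambda=\gamma$, this has norm at most $\omega(\omega^{r-1}-\lambda^{r-1})\psi$. Also $|\dot R|\le\alpha\lambda^{r-1}\psi$. These two bounds add up to $(\omega^r-2\lambda^r)\psi$. Hence, almost everywhere on $[0,t^*]$,

$$|\dot s-Gu|+|\dot R|\le\Phi,\qquad |\dot s|+|\dot R|\le M.\tag{9}$$

By (9) and (C), $Mt^*\ge R(0)-|s(0)|>\delta\ge M(\Delta+\tau)$. So the index $k$ with $t_k<t^*\le t_{k+1}$ satisfies $t_k>\Delta$.

*Step 3: the estimation error.* By the Hermite–Genocchi formula, there is a probability measure $\pi$ on $[\sigma_{r-1},\sigma_0]$, depending only on the nodes, such that

$$[w]=\frac1{(r-1)!}\int w^{(r-1)}\,d\pi\qquad\text{for all }w\in C^{r-1}.$$

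Since $\partial^{r-1}(e^{\gamma t}x)=e^{\gamma t}s$, the noise-free value of $\hat s_k$ is

$$\frac{\int e^{\gamma t}s(t)\,d\pi(t)}{\int e^{\gamma t}\,d\pi(t)}.$$

This is a weighted mean of values of $s$ on $[t_k-\Delta,t_k]$.

The spacing of the nodes gives $\prod_{j\ne i}|\sigma_i-\sigma_j|\ge i!\,(r-1-i)!\,h^{r-1}$. Hence the noise changes $[e^{\gamma t}z]$ by at most $\nu e^{\gamma t_k}(2/h)^{r-1}/(r-1)!$. Moreover, $[e^{\gamma t}]\ge\gamma^{r-1}e^{\gamma(t_k-\Delta)}/(r-1)!$. So the noise changes $\hat s_k$ by at most $e^{\gamma\Delta}(2/h)^{r-1}\nu$.

Integrating the second bound in (9) over $[t_k-\Delta,t^*]$ now yields

$$|\hat s_k-s(t^*)|+|R(t_k)-R(t^*)|\le\delta.\tag{10}$$

*Step 4: the contradiction.* By (10) and $|s(t^*)|=R(t^*)$, we have $|\hat s_k|\ge R(t_k)-\delta$. So the first case of (8) applies at $t_k$.

Let $n=s(t^*)/|s(t^*)|$. By (10) and (B), $|\hat s_k-s(t^*)|\le|s(t^*)|\sin\varepsilon$, and therefore $\angle(n,\hat s_k)\le\varepsilon$. By (A) and (9),

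$$\frac d{dt}\big(\langle n,s\rangle-R\big)\le\langle n,Gu\rangle+\Phi\le0\qquad\text{a.e. on }[t_k,t^*].$$

But $\langle n,s\rangle-R$ is negative at $t_k$ and zero at $t^*$. This is a contradiction.

Thus (5) holds strictly on the whole interval of existence. By (2) and (6), $\chi(y)$ is bounded and Lipschitz there. If that interval were bounded, the solution would extend to its endpoint and then beyond it. So every maximal solution is global. ∎

**Corollary 2.** *Take any system in $\mathcal N^{m,r}$, any reference and funnel, any initial history with $|x(0)|<\psi(0)$, and any $u_{\max}\ge0$. Then (A)–(C) can be met with $\tau>0$, $\nu>0$, $U\ge u_{\max}$, and a rule $q$ with at most $N_m(\kappa)$ values. Here $\kappa$ is the gain ratio on the chosen tube.*

**Proof.** Choose the parameters in the following order.

1. As $\lambda\to\infty$, $\lambda^{-j}s_j(0)\to x(0)$ for each $j$. Fix $\lambda$ so that (5) is strict at time $0$. Then fix $F,a,b$, and hence $\Phi$.
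2. Let $P$ be the set of centres of $N_m(\kappa)$ open caps of radius $\theta$ that cover $\mathbb S$. By compactness, its covering radius $\vartheta$ is less than $\theta$.
3. Put $\varepsilon=(\theta-\vartheta)/2$ and $U=\max\{u_{\max},\Phi/(b\sin\varepsilon)\}$. By (4), the nearest-point rule satisfies (A).
4. Take $h=\tau$ small, and then $\nu>0$ small. This makes $\delta$ arbitrarily small, so (B) and (C) hold. ∎

If the free inputs are also taken from $-UP$, the whole controller uses at most $N_m(\kappa)$ values. Since $\nu>0$ and $x$ is bounded, the sensor may be a quantizer with finitely many levels. The parameter choice needs only a bound on the initial history and a positive lower bound on $\psi(0)-|x(0)|$.

**Remark (when derivatives are measured).** If $\chi(y)(t_k)$ is known exactly, as in [1], use $\hat s_k=s(t_k)$, $\Delta=0$ and $\delta=M\tau$. The proof then needs only that (5) is strict at time $0$ in place of (C).

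Take $\lambda=1$, $P=\mathbb S$ and $\sin\varepsilon=1/(2\kappa)$. The authority (4) is

$$aU\Big(\sqrt{1-\kappa^{-2}/4}-\tfrac12\sqrt{1-\kappa^{-2}}\Big)\ge aU/2.$$

So it suffices that

$$U=\frac{2\Phi}a,\qquad \tau\le\frac{\psi_-}{2\kappa(1+2\kappa)\Phi}.$$

For equal values of $F,a,b$, both conditions are strictly better than (3). To see this, let $X_j$ be the right-hand side of the equation defining $\hat\varepsilon_j$ in [1, §2.2], using the same formula for $j=r$. The definitions there give

$$X_1=1+\alpha,\qquad \bar\gamma_j\ge2X_j,\qquad X_{j+1}+1\ge(2+\alpha)(X_j+1).$$

Hence $k_0=X_r-1+F/\psi_-\ge\Phi/\psi_+$. So (3) forces $B>2\Phi/a$ and

$$\tau<\frac{\psi_+}{(1+2\kappa\psi_+/\psi_-)^2\,\Phi}\le\frac{\psi_-}{(1+2\kappa)^2\,\Phi}.$$

The two designs use different auxiliary variables, so their initial sets, and their values of $F,a,b$ for a given plant, can differ.

## 4. The best achievable accuracy

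To isolate what the bounds $F,a,b$ allow, consider the following *model problem*.

The plant is (2), with zero initial state and arbitrary measurable $p$ and $G$ obeying the bounds. These plants belong to $\mathcal N^{m,r}$: take $d=(p,G)$, $\mathbf T=0$, $f=p$, and let $g$ be the nearest-point projection of $G$ onto the compact convex set $\mathcal G$.

Samples are taken at the times $k\tau$, with noise of norm at most $\nu$. A *controller* is any sequence of maps from $(z(0),\dots,z(k\tau))$ to the value $u_k\in\mathbb R^m$ held on $[k\tau,(k+1)\tau)$. A *run* is the closed-loop trajectory for some admissible $p$, $G$ and noise. Define

$$\Psi^*=\inf_{\text{controllers}}\ \sup_{\text{runs}}\ \sup_{t\ge0}|x(t)| .$$

**Theorem 3.** *Let $c_r=\frac12(6400r)^{-r}$ and $C_r=(192\,r\,2^r)^r$. For all $m,r\ge1$, $F,\tau>0$, $\nu\ge0$ and $0<a\le b$,*

$$
c_r\Big(F(K\tau)^r+\frac{K^r\nu}{\kappa}\Big)\ \le\ \Psi^*\ \le\ C_r\Big(F(K\tau)^r+\frac{K^r\nu}{\kappa}\Big).
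$$

*The upper bound is achieved by (8) with finitely many input values, of norm $4F/a$. The lower bound $c_rF(K\tau)^r$ holds even for controllers that receive $x,\dots,x^{(r-1)}$ exactly at each sampling instant.*

### 4.1 Proof of the upper bound

Let $c=96\,r\,2^r$, so that $C_r=(2c)^r$. Let the constant radius $\psi$ equal the claimed upper bound. Choose $\lambda$, $U$ and $h$ by

$$(2\lambda)^r\psi=F,\qquad U=4F/a,\qquad h=\frac1{cK\lambda}.$$

Then $\alpha=0$, $\Phi\le2F$, $M\le6\kappa F$ and $R=F/(2^r\lambda)$.

For $m\ge2$, take $\varepsilon=\theta/4$ and a finite set $P$ with covering radius at most $\theta/4$. By (4), the authority is at least $bU\sin(\theta/2)\ge aU/2=2F$. For $m=1$, take the relay and $\sin\varepsilon=1/4$. In both cases (A) holds and $\sin\varepsilon\ge\kappa/(4K)$.

From $\psi\ge(2c)^rF(K\tau)^r$ we get $\tau\le h$. Hence $\Delta+\tau\le2rh$ and $e^{\gamma\Delta}\le e^{2r/c}\le2$. Using also $\nu\le\kappa\psi/(2cK)^r$, we obtain

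$$
\delta\le12r\kappa Fh+2(2cK\lambda)^{r-1}\nu\le\frac{\kappa R}{8K}+\frac{\kappa R}{cK}\le\frac{\kappa R}{4K}.
$$

This gives (B). It also gives (C), since the initial state is zero and $\delta<R$. Theorem 1 applies. ∎

In this design, (6) reads $|x^{(j)}|\le F^{j/r}\psi^{1-j/r}$ for $j<r$, so the tube shrinks as $\psi\to0$. Fixed bounds $F,a,b$ therefore serve for all small $\psi$. Thus a sampling period of order $\psi^{1/r}$ suffices for every fixed nonlinear plant in $\mathcal N^{m,r}$ started with $\chi(x)(0)=0$.

### 4.2 Proof of the lower bound

The idea is that a large control effort lets the uncertain gain disturb $x^{(r-1)}$ before the controller can notice. A controller that succeeds in every run must therefore act slowly in some runs, and in those runs the error grows.

Fix a controller with worst-case error $\Psi<\infty$. Put

$$v=x^{(r-1)},\qquad V=\sup_{\text{runs}}\ \sup_{t\ge0}|v(t)|.$$

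**Elementary bounds.** Let $\mathbf e_i$ be the coordinate vectors, and consider two runs with $G=aI$ and $p=\pm F\mathbf e_1$. While their inputs agree, their errors differ by $2Ft^r\mathbf e_1/r!$. Without noise, the inputs agree on $[0,\tau)$. With the noise $\mp Ft^r\mathbf e_1/r!$, they agree as long as $Ft^r/r!\le\nu$. Therefore

$$\Psi\ge F\tau^r/r!,\qquad \Psi\ge\nu.\tag{11}$$

In particular $V>0$.

**The inputs are uniformly bounded and $V<\infty$.** In any run, replace $(p,G)$ by $(0,aI)$ from time $k\tau$ on. This changes neither $v(k\tau)$ nor $u_k$. On $[k\tau,(k+1)\tau]$, the new error is a polynomial of degree at most $r$, bounded by $\Psi$. By equivalence of norms on such polynomials, $v(k\tau)$ and $au_k$ are bounded independently of $k$ and of the run. Then (2) gives $V<\infty$.

**Continuations.** A *continuation* of a run from time $\sigma$ is a run with the same $p$, $G$ and noise before $\sigma$. For a constant vector $p$ with $|p|\le F$, the *nominal continuation* uses the drift $p$, the gain $aI$ and zero noise from $\sigma$ on. Denote its signals by $x^\circ,v^\circ,u^\circ$.

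**Lemma A (hiding a change of gain).** *Let $J=[\sigma,\sigma')$, let $G:J\to\mathcal G$ be measurable, and put $w=(G-aI)u^\circ$. Suppose that $(\sigma,\sigma')$ contains no sampling instant, or that $|J|^{r-1}\int_J|w|\le\nu$. Then some continuation has $u=u^\circ$ on $J$ and*

$$v(t)=v^\circ(t)+\int_\sigma^tw\qquad(\sigma\le t\le\sigma').$$

**Proof.** Let $\zeta^{(r)}=w$, with zero initial data at $\sigma$. Then $\zeta(\sigma)=0$ and $|\zeta|\le|J|^{r-1}\int_J|w|$ on $J$. Use the drift $p$ and the gain $G$ on $J$, and the noise $-\zeta(k\tau)$ at the sampling instants in $J$. Either hypothesis makes this noise admissible. By induction over the sampling instants, $x=x^\circ+\zeta$, and the measurements and inputs on $J$ equal the nominal ones. ∎

For now assume $K\ge400$, and put $N=\lfloor K/200\rfloor$. Then $N\ge K/400$ and $N-1\ge K/800$. Call a length $T>0$ *short* if

$$
\text{(a)}\quad T\le(N-1)\tau\qquad\text{or}\qquad\text{(b)}\quad \frac{160\,\kappa V}{K}\Big(\frac TN\Big)^{r-1}\le\nu .
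$$

**Lemma B (slow reaction).** *Let $T$ be short, and let $p$ be constant with $|p|\le F$ and $|p|T\le2V$. For every run and every $\sigma\ge0$, there is a random continuation from $\sigma$, with finitely many outcomes, such that*

$$\big|\mathbb Ev(t)-v(\sigma)-(t-\sigma)p\big|\le V/2\qquad(\sigma\le t\le\sigma+T).$$

**Proof.** Divide $[\sigma,\sigma+T)$ into at most $N$ half-open *cells*. In case (a), cut at the sampling instants. In case (b), use $N$ equal cells. In either case, Lemma A applies to any subinterval $J$ of a cell, provided that

$$\int_J|w|\le160\,\kappa V/K.\tag{12}$$

*Case $m=1$.* Here $K=\kappa$. Use the nominal continuation, which is also its own nominal continuation from every later time.

We claim that $(b-a)\int|u^\circ|<3V$ on every cell. Otherwise, some initial piece $J$ of a cell has $(b-a)\int_J|u^\circ|=3V$. On $J$, let $G^\pm=b$ where $\pm u^\circ>0$, and $G^\pm=a$ elsewhere. Both choices satisfy (12). Lemma A gives two runs whose values of $v$ at the end of $J$ differ by $3V$. This contradicts $|v|\le V$.

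Summing over the cells gives

$$a\int_\sigma^{\sigma+T}|u^\circ|\le\frac{3VN}{\kappa-1}\le\frac V2.$$

Since $\dot v^\circ=p+au^\circ$, the assertion follows.

*Case $m\ge2$.* Here $K=\kappa^2$. Put $Q=160V/K$. We construct the continuation on consecutive blocks $J_j=[\sigma_j,\sigma_{j+1})$, starting with $\sigma_0=\sigma$ and ending at $\sigma+T$.

Given the run up to $\sigma_j$, consider its nominal continuation from $\sigma_j$. End the block when the current cell ends or when $a\int_{\sigma_j}^t|u^\circ|$ reaches $Q$, whichever comes first. Put

$$W_j=a\int_{J_j}|u^\circ|\le Q.$$

On $J_j$, choose a piecewise constant function $u^\perp$ with values in $\operatorname{span}(\mathbf e_1,\mathbf e_2)$ such that $u^\perp\perp u^\circ$ and $|u^\perp|=|u^\circ|$. For some $i\in\{1,2\}$, we have $\int_{J_j}|u_i^\perp|\ge\frac12\int_{J_j}|u^\circ|$. Change the sign of $u^\perp$ wherever $u_i^\perp<0$. Then

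$$\Big|\int_{J_j}u^\perp\Big|\ge\frac{W_j}{2a}.\tag{13}$$

Now draw an independent uniform sign $\xi_j$. By (G1), there is an admissible gain on $J_j$ for which $w=\xi_j\beta u^\perp$. Since $\int_{J_j}|w|\le\kappa Q$, condition (12) holds. Continue the run over $J_j$ by Lemma A.

The block $J_j$, the input on it, and $u^\perp$ are all determined before $\xi_j$ is drawn. The inputs are uniformly bounded, so the lengths of the blocks with $W_j=Q$ are bounded below. At most $N$ blocks have $W_j<Q$. Hence the number of blocks has a deterministic bound, and there are finitely many outcomes.

Condition on the earlier signs and average over $\xi_j$. By (13),

$$
\begin{aligned}
\mathbb E\big(|v(\sigma_{j+1})|^2\,\big|\,\xi_0,\dots,\xi_{j-1}\big)
&=|v^\circ(\sigma_{j+1})|^2+\beta^2\Big|\int_{J_j}u^\perp\Big|^2\\
&\ge|v(\sigma_j)|^2-2V\big(W_j+|p|\,|J_j|\big)+\frac K8W_j^2 .
\end{aligned}
$$

Here we used $|v(\sigma_j)|\le V$ and $\beta^2/(4a^2)=(K-1)/4\ge K/8$.

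Let $W=\sum_jW_j$ and $Z=\sum_jW_j^2$. Sum over the blocks, padding with empty blocks so that their number is fixed. Using $|v|\le V$ and $|p|T\le2V$, we get

$$\frac K8\,\mathbb EZ\le5V^2+2V\,\mathbb EW.\tag{14}$$

If $W_j=Q$, then $W_j=W_j^2/Q$. Each of the at most $N$ other nonempty blocks satisfies $W_j\le W_j^2/Q+Q/4$. Hence $W\le Z/Q+NQ/4$, and (14) gives

$$\mathbb EW\le\frac V4+\frac{\mathbb EW}{10}+\frac V5.$$

Thus $\mathbb EW\le V/2$. Finally,

$$v(t)=v(\sigma)+(t-\sigma)p+a\int_\sigma^tu+\beta\sum_j\xi_j\int_{J_j\cap[\sigma,t]}u^\perp .$$

The last sum has mean zero, because the coefficient of $\xi_j$ depends only on earlier signs. Also $|a\int_\sigma^tu|\le W$. The assertion follows. ∎

**Two consequences.** Every short $T$ satisfies

$$V>\frac{FT}2,\qquad \Psi\ge\frac V4\Big(\frac T{2r}\Big)^{r-1}.\tag{15}$$

Suppose the first inequality fails. Apply Lemma B at $\sigma=0$ with $|p|=2V/T\le F$. It gives $|\mathbb Ev(T)|\ge3V/2$, which is impossible.

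For the second, choose a run and a time $\sigma$ with $|v(\sigma)|\ge3V/4$. Put $n=v(\sigma)/|v(\sigma)|$ and apply Lemma B with $p=0$. The function $X(t)=\langle n,\mathbb Ex(t)\rangle$ satisfies

$$|X|\le\Psi,\qquad X^{(r-1)}\ge V/4\qquad\text{on }[\sigma,\sigma+T].$$

Its $(r-1)$-st forward difference at $\sigma$ with step $T/r$ is therefore at least $(V/4)(T/r)^{r-1}$ and at most $2^{r-1}\Psi$. This proves (15).

**The sampling term.** Take $T=(N-1)\tau\ge K\tau/800$ in (15). Then

$$\Psi\ge\frac{FT^r}{8(2r)^{r-1}}\ge\frac{F(K\tau)^r}{(6400r)^r}.\tag{16}$$

**The noise term.** Let $\nu>0$. For $r\ge2$, choose $T$ with equality in (b). Then (15) gives

$$\Psi\ge\frac14\Big(\frac N{2r}\Big)^{r-1}\frac{K\nu}{160\,\kappa}\ge\frac{K^r\nu}{\kappa\,(6400r)^r}.\tag{17}$$

For $r=1$, condition (b) does not involve $T$. If it held, every $T$ would be short, contradicting $V>FT/2$. So $\Psi=V>K\nu/(160\kappa)$, and (17) holds again.

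If $K<400$, the final bounds on $\Psi$ in (16) and (17) follow directly from (11). Averaging these two bounds proves the lower bound of Theorem 3 for all $K$.

The proof of the sampling term uses Lemma A only on intervals with no sampling instant in their interior. On such intervals, no new measurement can change the input. The first bound in (11) and the finiteness of $V$ also do not depend on what is measured. So the sampling term remains valid when the full state is sampled exactly. ∎

## 5. Which input sets suffice?

In the model problem, call a nonempty compact set $A\subset\mathbb R^m$ *sufficient* if, for every $\psi>0$, there are $\tau,\nu>0$ and an $A$-valued controller that keeps $|x|<\psi$ in every run. Define

$$\mu(A)=\min_{n\in\mathbb S}\ \max_{u\in A}\ \min_{G\in\mathcal G}\ \langle n,-Gu\rangle .$$

**Theorem 4.** *For every $r$ and $m$, the following hold.*

1. *If $\mu(A)>F$, then $A$ is sufficient. If $\mu(A)<F$, then every $A$-valued controller has an unbounded run, even with exact samples of the full state.*
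2. *The infimum of $\max_{u\in A}|u|$ over sufficient sets is $F/a$. The infimum over finite sufficient sets is the same.*
3. *The least cardinality of a sufficient set is $N_m(\kappa)$.*

For example,

$$N_1(\kappa)=2,\qquad N_m(1)=m+1,\qquad N_2(\kappa)=\Big\lfloor\frac{\pi}{\arcsin(1/\kappa)}\Big\rfloor+1.$$

**Proof.** *Part 1.* Let $\mu(A)>F$ and $U=\max_{u\in A}|u|$. Let $q(\hat n)\in A$ attain the maximum in the definition of $\mu(A)$ for the direction $\hat n$. Since $|n-\hat n|\le\angle(n,\hat n)$, this rule has authority $\mu(A)-bU\varepsilon$ with tolerance $\varepsilon$. Choose $\varepsilon$ and $\lambda$ so small that

$$\mu(A)-bU\varepsilon\ge F+(2^r-2)\lambda^r\psi=\Phi.$$

Then choose $h=\tau$, and afterwards $\nu$, small enough for (B) and (C). Apply Theorem 1 with free inputs in $A$.

Now let $\mu(A)<F$, and let $n$ attain the minimum. Use the drift $p=Fn$. On each sampling interval, choose $G\in\mathcal G$ with $\langle n,Gu_k\rangle\ge-\mu(A)$. Then $\langle n,x^{(r)}\rangle\ge F-\mu(A)>0$ almost everywhere, so $x$ is unbounded.

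*Part 2.* Taking $G=aI$ shows that $\mu(A)\le a\max_{u\in A}|u|$. By part 1, a sufficient set therefore has amplitude at least $F/a$.

Conversely, let $U>F/a$, and let $P$ be finite with covering radius $\vartheta\le\theta$. By (G2), $\mu(-UP)\ge bU\sin(\theta-\vartheta)$. This exceeds $F$ when $\vartheta$ is small.

*Part 3.* The centres of a minimal cover by open caps form a set $P$ with covering radius $\vartheta<\theta$. By the last inequality, $-UP$ is sufficient for large $U$.

Suppose that $A$ has fewer than $N_m(\kappa)$ elements. Then some $n\in\mathbb S$ satisfies $\angle(n,-u)\ge\theta$ for all nonzero $u\in A$. For such a $u$, put $\eta=\angle(n,u)\le\pi-\theta$.

If $m\ge2$, choose $w\perp u$ with $|w|=|u|$ and $\langle n,w\rangle=|u|\sin\eta$. By (G1), some $G\in\mathcal G$ satisfies

$$\langle n,Gu\rangle=|u|(a\cos\eta+\beta\sin\eta)=b|u|\sin(\theta+\eta)\ge0 .$$

If $m=1$, then $\eta=0$, and $G=a$ gives $\langle n,Gu\rangle\ge0$. In both cases $\mu(A)\le0<F$, so $A$ is not sufficient. ∎

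## 6. Scope

Like [1], and unlike the controllers of [5, 6], which monitor the output continuously, our design needs bounds $F,a,b$ on the plant. The optimality statements concern the worst case over (2), where the gain may vary measurably in time, as the class of [1] permits. A particular plant may allow slower sampling. The constants $c_r$ and $C_r$ are far apart and have not been optimized, so (A)–(C) should be used directly for design. Theorem 4 does not decide the borderline case $\mu(A)=F$.
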